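\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Scal}{S}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Paneitz}{P}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Constant $\Q$-curvature on negative Einstein manifolds]{Uniqueness and non-uniqueness of conformal metrics with constant $\Q$-curvature on closed Einstein manifolds with negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By results of V\'etois and Case, on a closed Einstein manifold $(M,g)$ with $\Scal_g\ge0$ other than the round sphere, $g$ is up to scaling the only metric with constant $\Q$-curvature in its conformal class. We weaken the sign condition to $\Scal_g\diam_g(M)^2>-\varepsilon_n$, and we show that it cannot be removed in any dimension $n\ge3$: uniqueness fails on some closed hyperbolic 3-manifolds, and for $n\ge4$ the number of solutions can be arbitrarily large. For the $\Q$-curvature of order $2k\le n$, uniqueness holds on all closed Einstein $n$-manifolds with $\Scal_g<0$ if and only if $k$ is odd and $2k<n$.
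\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$. All manifolds in this article are smooth and connected. We write $\Delta_g:=-\divergence_g\nabla$, we let $\Scal_g$ be the scalar curvature and we set $J_g:=\Scal_g/(2(n-1))$. The $\Q$-curvature of Branson~\cite{Bra} is
\begin{equation}\label{DefQ}
\Q_g:=\Delta_gJ_g+\frac{n^2-4}{2n}J_g^2-\frac{2}{(n-2)^2}\Big|\Ricci_g-\frac{\Scal_g}{n}g\Big|_g^2.
\end{equation}

Einstein metrics have constant $\Q$-curvature. On the round sphere, all conformal metrics with this property were found by Lin~\cite{Lin}. V\'etois~\cite{Vet} proved that on any other closed Einstein manifold with $\Scal_g>0$, they are the constant multiples of $g$, and Case~\cite{Case} included the case $\Scal_g=0$. The model for these results is Obata's theorem~\cite{Oba} on the scalar curvature, which needs no sign condition. We ask whether the sign condition is needed for the $\Q$-curvature. First, it can be relaxed:

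\begin{theorem}\label{Th1}
For every $n\ge3$, there exists $\varepsilon_n>0$ with the following property. If $(M,g)$ is a closed Einstein $n$-manifold, not conformally diffeomorphic to the round sphere, and
\begin{equation}\label{Small}
\Scal_g\diam_g(M)^2>-\varepsilon_n,
\end{equation}
then every metric conformal to $g$ with constant $\Q$-curvature is a constant multiple of~$g$.
\end{theorem}

Second, there is no dimension in which it can be dropped. We call two metrics homothetic if they are isometric after a constant rescaling.

\begin{theorem}\label{Th2}
\leavevmode
\begin{enumerate}
\item[(i)] There exist closed hyperbolic 3-manifolds which carry a non-Einstein conformal metric with constant $\Q$-curvature.
\item[(ii)] For all $n\ge4$ and $m\in\N$, there exists a closed Einstein $n$-manifold with $\Scal_g<0$ which carries at least $m$ pairwise non-homothetic, non-Einstein conformal metrics with constant $\Q$-curvature.
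\end{enumerate}
For any given $l\in\N$, the examples can be chosen with conformal factors arbitrarily close to $1$ in $C^l$.
\end{theorem}

The same question can be asked for the curvature $\Q^{2k}_g$ of order $2k$ associated with the operator $\Paneitz^{2k}_g$ of Graham, Jenne, Mason and Sparling~\cite{GJMS}, where $\Q_g^2=J_g$ and $\Q_g^4=\Q_g$. We answer it for all orders up to the dimension:

\begin{theorem}\label{Th3}
Let $n\ge3$ and $1\le k\le n/2$. The following are equivalent:
\begin{enumerate}
\item[(a)] On every closed Einstein $n$-manifold $(M,g)$ with $\Scal_g<0$, every conformal metric with constant $\Q^{2k}$-curvature is a constant multiple of $g$.
\item[(b)] $k$ is odd and $2k<n$.
\end{enumerate}
\end{theorem}

Lin and Wu~\cite{LinWu} recently proved that conformal metrics with constant $\Q^6$-curvature on closed Einstein manifolds with $\Scal_g>0$ and $n\ge6$ are Einstein. The Ricci-flat case is immediate from \eqref{Law} below. By Theorem~\ref{Th3}, the sixth-order Obata theorem thus holds without any sign condition when $n\ge7$, and it does not when $n=6$.

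\smallskip
We do not compute $\varepsilon_n$, and we do not know whether some Einstein manifold with $\Scal_g<0$ satisfies \eqref{Small}. In dimension 3, we therefore also give a criterion with explicit constants (Theorem~\ref{Th4}). We leave open whether there are hyperbolic counterexamples for $n\ge4$, and whether the number of solutions is unbounded for $n=3$.

\medskip
Let $2k\le n$ or $(n,k)=(3,2)$. For $\tilde g=v^{-2}g$, the conformal change of $\Q^{2k}$ can be written in all dimensions as
\begin{equation}\label{Law}
\Paneitz^{2k}_gw+\Q^{2k}_g=\Q^{2k}_{\tilde g}v^{-k-\frac n2},\quad\text{where }w:=\int_v^1s^{k-1-\frac n2}\,ds.
\end{equation}
When $2k\ne n$, this is the usual equation $\Paneitz_g^{2k}u=\frac{n-2k}{2}\Q^{2k}_{\tilde g}u^{\frac{n+2k}{n-2k}}$ for the function $u:=v^{k-n/2}=1+\frac{n-2k}{2}w$. If $\Ricci_g=-(n-1)\kappa g$, then (see Gover~\cite{Gov})
\begin{equation}\label{Fact}
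\Paneitz^{2k}_g=\prod_{j=1}^k(\Delta_g-c_j\kappa)\quad\text{and}\quad\Q_g^{2k}=(-\kappa)^k\frac{\Gamma(\frac n2+k)}{\Gamma(\frac n2-k+1)},
\end{equation}
where $c_j:=\frac14(n-1)^2-(j-\frac12)^2$. If $\kappa>0$ and $\Q^{2k}_{\tilde g}$ is constant, integrating \eqref{Law} shows that $\Q^{2k}_{\tilde g}$ has the sign of $\Q^{2k}_g$. The two can then be made equal by rescaling $\tilde g$.

\smallskip
The proof of Theorem~\ref{Th1} starts from the integral identity of V\'etois~\cite{Vet}, an earlier form of which is due to Gursky~\cite{Gur} on the 4-sphere. In~\cite{Vet}, the identity is combined with the inequality $\Scal_{\tilde g}>0$, obtained by the method of Gursky and Malchiodi~\cite{GurMal}. This inequality cannot hold in a negative conformal class. We replace it by a lower bound derived from a Li--Yau inequality, and we absorb the negative terms with the spectral gap.

\smallskip
The solutions in Theorem~\ref{Th2} come from a resonance. For $k=2$ and $\kappa=1$, the linearization of \eqref{Law} at $g$ is $(\Delta_g+n)(\Delta_g-\frac{n^2-4}{2})$. When $n\ge4$, we deform a hyperbolic surface in an Einstein product, and we show that the bifurcation points of its finite covers are dense in an interval of parameters. When $n=3$, Mostow rigidity leaves nothing to deform. We use instead a sequence of Coxeter prisms whose eigenvalues move by steps much smaller than their spacing.

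\smallskip
For non-negative scalar curvature, other extensions of~\cite{Vet} are due to Case~\cite{Case}, Li and Wei~\cite{LiWei} and Wu~\cite{Wu}. Bifurcation and covering arguments have produced multiple solutions in other conformal classes, notably on products with a positively curved factor; see Bettiol, Piccione and Sire~\cite{BPS}, Julio-Batalla and Petean~\cite{JP} and Andrade, Case, Piccione and Wei~\cite{ACPW}. In hyperbolic space itself, non-uniqueness was shown by Grunau, Ould Ahmedou and Reichel~\cite{GOR}. We are not aware of an earlier counterexample on a closed Einstein manifold.

\section{Explicit version in dimension 3 and proof of Theorem~\ref{Th1}}\label{Sec2}

Throughout this section $k=2$, and $\lambda_1$ is the first positive eigenvalue of $\Delta_g$. We drop the subscript $g$ from norms and operators. Besides Theorem~\ref{Th1}, we prove:

\begin{theorem}\label{Th4}
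Let $(M,g)$ be a closed hyperbolic 3-manifold with $\lambda_1\ge9$. Assume that for some $r>0$ not exceeding the injectivity radius,
$$\Vol_g(M)\Big(\sqrt{r/5}+\tfrac29r^{-3/2}\Big)^2\le5.$$
Then every metric conformal to $g$ with constant $\Q$-curvature is a constant multiple of $g$.
\end{theorem}

For the Weeks manifold, numerical work of Cornish and Spergel~\cite{CS} gives volume $\approx0.94$, injectivity radius $\approx0.29$ and $\lambda_1\approx27.8$, which meet these conditions by a wide margin. We have not certified these values, and no proof below uses them.

\smallskip
The following identity is that of~\cite{Vet} (see also~\cite{Case}). We include a short derivation to show that it holds for either sign of $\Scal_g$.

\begin{lemma}\label{Lem1}
Let $(M,g)$ be a closed Einstein manifold and let $\tilde g=v^{-2}g$ have constant $\Q$-curvature. Set $J:=J_{\tilde g}$ and $B:=\nabla^2v+\frac1n(\Delta v)g$. Then
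\begin{multline}\label{Id}
\int_Mv^{1-n}\Big((n-1)|\nabla J|^2+(3n-4)B(\nabla J,\nabla v)+n(n-1)|B|^2|\nabla v|^2\\
+|B|^2\big((n^2-2)J+2(n-1)J_gv^2\big)\Big)dv_g=0.
\end{multline}
\end{lemma}

\begin{proof}
We have $J=-v\Delta v-\frac n2|\nabla v|^2+J_gv^2$, and hence
\begin{equation}\label{GradJ}
\nabla J+nB\nabla v=-v\nabla(\Delta v-2J_gv).
\end{equation}
Since $g$ is Einstein,
\begin{equation}\label{DivB}
\divergence B=-\tfrac{n-1}{n}\nabla(\Delta v-2J_gv),
\end{equation}
so that $\divergence(v^{1-n}B)=\frac{n-1}{n}v^{-n}\nabla J$. Pairing this with $J\nabla v$ gives
\begin{equation}\label{Ibp}
\frac{n-1}{n}\int_Mv^{-n}J\langle\nabla J,\nabla v\rangle dv_g=-\int_Mv^{1-n}\big(J|B|^2+B(\nabla J,\nabla v)\big)dv_g.
\end{equation}
The function $\psi:=\Delta_{\tilde g}(1/v)$ satisfies
$$\psi=v^{-1}\big(J-J_gv^2-\tfrac n2|\nabla v|^2\big)=2v^{-1}J+\Delta v-2J_gv.$$
By \eqref{GradJ}, $\nabla\psi=v^{-1}(\nabla J-nB\nabla v)-2v^{-2}J\nabla v$. By \eqref{DefQ}, $\Q_{\tilde g}=\Delta_{\tilde g}J+\frac{n^2-4}{2n}J^2-2v^2|B|^2$. The equality $\int_M\Q_{\tilde g}\psi\,dv_{\tilde g}=0$ therefore reads
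\begin{multline*}
\int_Mv^{1-n}\Big(|\nabla J|^2-nB(\nabla J,\nabla v)-2|B|^2\big(J-J_gv^2-\tfrac n2|\nabla v|^2\big)\Big)dv_g\\
=\frac{n^2+2n-4}{n}\int_Mv^{-n}J\langle\nabla J,\nabla v\rangle dv_g.
\end{multline*}
Multiplying by $n-1$ and inserting \eqref{Ibp} gives \eqref{Id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
By~\cite{Vet,Case}, we may assume that $\Scal_g<0$. We scale $g$ so that $\diam_g(M)=1$ and $\Ricci_g=-Kg$, where $K=(n-1)\kappa$ and $\kappa\in(0,1)$ is small. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $n$. A bar denotes the mean value over $M$.

Let $\tilde g=v^{-2}g$ have constant $\Q$-curvature. Let $w$ be as in \eqref{Law} and $u:=1+\frac{n-4}{2}w$. We scale $\tilde g$ so that $\overline w=0$. Then $f:=\Q_{\tilde g}v^{-2-n/2}$ is positive and
$$(\Delta-c_1\kappa)(\Delta-c_2\kappa)w=f-\overline f,\qquad\overline f=\Q_g\le C\kappa^2.$$

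\smallskip\noindent{\it Step 1: a heat flow representation.}
Let $h(t):=e^{-t\Delta}f>0$. The eigenvalue and heat kernel estimates of Li and Yau~\cite{LY1,LY2}, together with volume comparison, give
\begin{equation}\label{Heat}
\lambda_1\ge c\quad\text{and}\quad\|e^{-t\Delta}F\|_\infty\le Ct^{-n/2}\,\overline{|F|}\quad\text{for }0<t\le1.
\end{equation}
We also have $\|\nabla e^{-\Delta/2}F\|_\infty\le C\|F\|_\infty$ (see~\cite[Section~4.7]{BGL}). The semigroup property and the spectral theorem then yield
$$|h-\overline f|+|\nabla h|+|\Delta h|\le C\kappa^2e^{-ct}\quad\text{for }t\ge1.$$
The function $\sigma(t):=(e^{c_1\kappa t}-e^{c_2\kappa t})/(2\kappa)$ has Laplace transform $(\lambda-c_1\kappa)^{-1}(\lambda-c_2\kappa)^{-1}$. Hence, for small $\kappa$,
$$w=\int_0^\infty\sigma\,(h-\overline f)\,dt=\int_0^1\sigma h\,dt+\mathcal R,\qquad|\mathcal R|+|\nabla\mathcal R|+|\Delta\mathcal R|\le C\kappa^2.$$
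Define functions on $M$ by
$$F_1:=\int_0^1h\,dt,\qquad F_2:=\int_0^1th\,dt,\qquad F_3:=\int_0^1t^2\frac{|\nabla h|^2}{h}\,dt.$$
On $[0,1]$ we have $\sigma=(1+O(\kappa))t$ and $\sigma'=1+O(\kappa)$. Using $\Delta h=-\partial_th$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{Rep}
\begin{gathered}
w=(1+O(\kappa))F_2+O(\kappa^2),\qquad\Delta w=(1+O(\kappa))F_1+O(\kappa^2),\\
|\nabla w|\le(1+C\kappa)\sqrt{F_1F_3}+C\kappa^2.
\end{gathered}
\end{equation}
In particular $w\ge-C\kappa^2$, so $v\le2$. Moreover $u\ge1/2$. This is clear for $n\ge4$, and for $n=3$ it holds because \eqref{Heat} gives $F_2\le C\kappa^2$.

\smallskip\noindent{\it Step 2: a lower bound for $J$.}
We use the Li--Yau inequality in the form of Bakry and Qian~\cite{BQ} (see also~\cite{LX}). For positive solutions of the heat equation under $\Ricci_g\ge-Kg$, it states that
$$\frac{|\nabla h|^2}{h}\le\Big(1+\frac{2Kt}{3}\Big)\partial_th+\Big(\frac{n}{2t}+\frac{nK}{2}\Big(1+\frac{Kt}{3}\Big)\Big)h.$$
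Multiplying by $t^2$ and integrating by parts in $t$ gives
$$F_3\le\frac{n-4}{2}F_2+C\kappa\int_0^1t^2h\,dt+C\kappa^2.$$
If $n\le4$, then \eqref{Heat} gives $F_3\le C\kappa^2$. If $n\ge5$, we bound the last integral by $F_2$ and use \eqref{Rep}. In both cases $F_3\le(1+C\kappa)u$, and so
$$|\nabla w|^2/u\le(1+C\kappa)F_1+C\kappa^3.$$
Since $(3n-4)^2<4n(n-1)^2$, we can fix $\theta=\theta(n)\in(0,1)$ such that
\begin{equation}\label{Quad}
(n-1)x^2-(3n-4)xy+n(n-1)y^2\ge(n^2-2)\theta(x^2+2y^2)
\end{equation}
for all real $x,y$. From $\nabla w=-u\nabla v/v$ we compute, for small $\kappa$,
$$\frac{J+\theta|\nabla v|^2}{v^2}=\frac1u\Big(\Delta w-(1-\theta)\frac{|\nabla w|^2}{u}\Big)-\frac{n\kappa}{2}\ge\frac{\theta F_1}{2u}-C\kappa.$$
Where $v\le1/2$, we have $w/u=\int_v^1s^{(n-6)/2}ds\ge c$. Since $F_1\ge F_2\ge w/2-C\kappa^2$, it follows that
\begin{equation}\label{LowJ}
J+\theta|\nabla v|^2\ge\big(c\,\mathbf 1_{\{v\le1/2\}}-C\kappa\big)v^2\quad\text{in }M.
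\end{equation}

\smallskip\noindent{\it Step 3: conclusion.}
Inserting \eqref{Quad} and \eqref{LowJ} in \eqref{Id}, we get for small $\kappa$
$$\int_Mv^{1-n}\big(|\nabla J|^2+|B|^2|\nabla v|^2\big)dv_g\le C\kappa\int_{\{v>1/2\}}v^{3-n}|B|^2dv_g\le C\kappa\int_M|B|^2dv_g.$$
By \eqref{GradJ} and the bound $v\le2$, the left-hand side is at least $c\int_M|\nabla(\Delta v+n\kappa v)|^2dv_g$. On the other hand, \eqref{DivB} and an expansion in eigenfunctions give
$$\int_M|B|^2dv_g=\frac{n-1}{n}\int_M\Delta v\,(\Delta v+n\kappa v)\,dv_g\le\frac{1}{\lambda_1}\int_M|\nabla(\Delta v+n\kappa v)|^2dv_g.$$
As $\lambda_1\ge c$, the function $\Delta v+n\kappa v$ is constant once $\kappa$ is small in terms of $n$. Hence $v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
After scaling, the metric is $u^{-4}g$, where
$$\Paneitz u:=\Delta^2u+\tfrac12\Delta u-\tfrac{15}{16}u=-\tfrac{15}{16}u^{-7}.$$
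Thus $u$ and $u^{-7}$ have the same mean $a$, and $a\ge1$ by Jensen's inequality. Let $y:=u-a$ and $E:=\int_My\Paneitz y\,dv_g$. Since $\lambda_1\ge9$, we have $E\ge\|(\Delta-1)y\|_2^2$ and $E\ge84\|y\|_2^2$.

Let $\rho$ be the distance to a point $x$, and let $G:=(1-\rho/r)_+^2/(4\pi\sinh\rho)$. Then $(\Delta-1)G=\delta_x-\mathbf 1_{\{\rho<r\}}/(2\pi r^2\sinh\rho)$. The Cauchy--Schwarz inequality gives
$$y(x)^2\le\frac{1}{4\pi}\Big(\sqrt{r/5}\,\|(\Delta-1)y\|_2+2r^{-3/2}\|y\|_2\Big)^2\le\frac{5E}{4\pi\Vol_g(M)}.$$
We also have $E=-\frac{15}{16}\int_Mu^{-7}y\,dv_g\le\frac{15}{16}a\Vol_g(M)\|y\|_\infty$. Hence $\|y\|_\infty\le\frac25a$. By the convexity of $s\mapsto s^{-7}$,
$$E=\frac{15}{16}\int_M(a^{-7}-u^{-7})y\,dv_g\le\frac{15}{16}\cdot\frac{(5/3)^7-1}{2/5}\|y\|_2^2\le82\|y\|_2^2.$$
Therefore $y=0$.
\end{proof}

\section{Extended versions and proofs of Theorems~\ref{Th2} and~\ref{Th3}}\label{Sec3}

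From now on $\kappa=1$. We prove two more precise statements.

\begin{theorem}\label{Th5}
Let $n\ge3$ and $1\le k\le n/2$.
\begin{enumerate}
\item[(i)] Let $k$ be odd and let $(M,g)$ be a closed $n$-manifold with $\Ricci_g=-(n-1)g$. If $2k<n$, then the constant multiples of $g$ are the only conformal metrics with constant $\Q^{2k}$-curvature. If $2k=n$, then this is so if and only if $\Paneitz^{2k}_g\ge0$, and there are such manifolds on which $\Paneitz_g^{2k}$ has a negative eigenvalue.
\item[(ii)] Let $k$ be even, $m\in\N$ and $\varepsilon>0$, and let $(X,g_X)$ be a closed $(n-2)$-manifold with $\Ricci_{g_X}=-(n-1)g_X$. Then there is a closed hyperbolic surface $(\Sigma,h)$ such that, for the Einstein metric $g=\frac{1}{n-1}h\oplus g_X$, equation \eqref{Law} with $\Q^{2k}_{\tilde g}=\Q^{2k}_g$ has solutions $w_1,\dots,w_m\in C^\infty(\Sigma)$ with $0<\|w_m\|_\infty<\dots<\|w_1\|_\infty<\varepsilon$.
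\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th6}
For every $\varepsilon\in(0,1)$, there exist a cocompact reflection group of $\Hyp^3$ and a smooth invariant function $u$ such that $0<\|u-1\|_\infty<\varepsilon$ and
\begin{equation}\label{Eq3D}
\Delta^2u+\tfrac12\Delta u-\tfrac{15}{16}u=-\tfrac{15}{16}u^{-7}\quad\text{in }\Hyp^3.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{Th2} and~\ref{Th3}]
In Theorem~\ref{Th5}(ii), we may take for $X$ any closed hyperbolic $(n-2)$-manifold, suitably scaled. In Theorem~\ref{Th6}, Selberg's lemma provides a torsion-free subgroup of finite index, so $u$ descends to a closed hyperbolic manifold.

All the resulting metrics have the same non-zero $\Q^{2k}$-curvature as $g$ and differ from $g$, so they are not multiples of $g$. By the maximum principle, the multiples of $g$ are the only conformal metrics with constant scalar curvature. Hence our metrics are not Einstein, and every conformal diffeomorphism of $(M,g)$ is an isometry. A homothety between two of our metrics has ratio $1$ and is conformal for $g$, so it preserves $\|w\|_\infty$. The metrics given by $w_1,\dots,w_m$ are thus pairwise non-homothetic. Closeness in $C^l$ follows from interior elliptic estimates in $\Hyp^2$ and $\Hyp^3$. This proves Theorem~\ref{Th2} and, with Theorem~\ref{Th5}(i), Theorem~\ref{Th3}.
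\end{proof}

The proof of Theorem~\ref{Th5} rests on the following spectral lemma.

\begin{lemma}\label{Lem2}
Let $\mu>1/4$. There exist a group $\Gamma$ acting properly and cocompactly on the plane, an open interval $U$ and a smooth family $(h_t)_{t\in U}$ of $\Gamma$-invariant metrics with curvature $-1$ such that the following holds. For every open interval $U'\subset U$, there are $t_*\in U'$ and a subgroup $\Gamma'\subset\Gamma$ of finite index such that, on $\Gamma'$-invariant functions,
\begin{itemize}
\item $\mu$ is not an eigenvalue of $\Delta_{h_t}$ for $t\ne t_*$ close to $t_*$;
\item the number of eigenvalues below $\mu$ is different on the two sides of $t_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\ge4$ be even. Consider the hyperbolic quadrilaterals with angles $\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi q$. They are parametrized by the lengths $a,b$ of the two sides which avoid the acute vertex, subject to $\sinh a\sinh b=\cos\frac\pi q$. Let $\sigma_1$ be the side of length $a$ and $\sigma_2$ the opposite side. Let $\Lambda_q$ be the quadrilateral with $a=b$.

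\smallskip\noindent{\it Step 1: choice of $q$.}
Consider two boundary problems on $\Lambda_q$: the Neumann problem, and the problem with Dirichlet conditions on $\sigma_1\cup\sigma_2$ and Neumann conditions elsewhere. We claim that, for some $q$, neither has $\mu$ as an eigenvalue. We use monotonicity in the cone angle (compare Judge~\cite{Jud}).

Each $\Lambda_q$ is symmetric about a diagonal, hence conformal to a square. For $q'>q$, there is thus a conformal map $\Lambda_q\to\Lambda_{q'}$ which matches the vertices. It pulls the metric back to $e^{2\varphi}$ times that of $\Lambda_q$, where $\Delta\varphi=1-e^{2\varphi}$. The function $\varphi$ extends smoothly by reflection, except at the acute vertex, where it tends to $+\infty$. By the strong maximum principle, $\varphi>0$. Since the Dirichlet integral is conformally invariant, the min-max principle shows that each positive eigenvalue of each problem is strictly decreasing in $q$.

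Next, $\Lambda_q$ lies in a sector of angle $\pi/q$ and radius $d$, where $\cosh d=\cot\frac{\pi}{2q}$. The circular arcs of this sector have length at most $2$. So a maximal $\delta$-separated subset of $\Lambda_q$ has at most $C_\delta\ln q$ points. Its Voronoi cells are convex, with diameter at most $2\delta$. By the Payne--Weinberger inequality in the Klein model, their first positive Neumann eigenvalues exceed $\mu$ if $\delta=\delta(\mu)$ is small. By Neumann bracketing, each problem has $O(\ln q)$ eigenvalues in $[0,\mu]$. Strict monotonicity now shows that $\mu$ is an eigenvalue for only $O(\ln q_0)$ values $q\le q_0$. This proves the claim, and we fix such a $q$.

\smallskip\noindent{\it Step 2: the family.}
Let $\Gamma$ be the reflection group of $\Lambda_q$, and let $r_i$ be the reflection in $\sigma_i$. As $q$ is even, sending the two other generators to the identity defines a retraction of $\Gamma$ onto the infinite dihedral group $\langle r_1,r_2\rangle$. Let $\Gamma_1$ be the preimage of $\langle r_2r_1\rangle\cong\Z$, with projection $\iota:\Gamma_1\to\Z$. We say that a function $\phi$ has type $\vartheta\in\mathbb R/2\pi\Z$ if $\phi\circ\gamma=e^{i\vartheta\iota(\gamma)}\phi$ for all $\gamma\in\Gamma_1$.

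Let $h_0$ be the metric of $\Hyp^2$. Let $h_1$ be the $\Gamma$-invariant metric obtained, through an equivariant diffeomorphism, from a quadrilateral with the same angles and with $a$ small. Let $h_t$ be the invariant metric with curvature $-1$ conformal to $(1-t)h_0+th_1$. The curvature equation has the invertible linearization $\Delta+2$, so $h_t$ is real-analytic in $t$ in a neighborhood of $[0,1]$.

Let $N(t,\vartheta)$ be the number of eigenvalues of $\Delta_{h_t}$ below $\mu$ on functions of type $\vartheta$. Let $Z$ be the compact set of pairs $(t,\vartheta)$, $t\in[0,1]$, for which $\mu$ is an eigenvalue. The spectrum of type $0$ at $t=0$ is the union of the two spectra of Step~1, so $(0,0)\notin Z$.

For $h_1$, the quadrilateral contains the strip $\{0<r<b,\ 0\le z\le a\}$ with metric $dr^2+\cosh^2r\,dz^2$, where $r$ is the distance to $\sigma_1$. A function $\chi(r)/\sqrt{\cosh r}$ with $\chi\in C_c^\infty(0,b)$ extends to a function of any type, with Rayleigh quotient
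$$\int\Big(\chi'^2+\Big(\frac14+\frac{1}{4\cosh^2r}\Big)\chi^2\Big)dr\Big/\int\chi^2dr.$$
Since $\mu>1/4$ and $b\to\infty$ as $a\to0$, we can fix $a$ so small that $\mathcal N(1)>\mathcal N(0)$, where $\mathcal N(t):=\int_0^{2\pi}N(t,\vartheta)\,d\vartheta$.

\smallskip\noindent{\it Step 3: for each $t$, only finitely many $\vartheta$ satisfy $(t,\vartheta)\in Z$.}
The use of the reflection here is an idea of Friedlander~\cite{Fri}. By complex conjugation, it suffices to consider $\vartheta\in(0,\pi)$. Let $D:=\Lambda_q\cup r_1\Lambda_q$. Let $\phi,\phi'$ be $\mu$-eigenfunctions of types $\vartheta,\vartheta'\in(0,\pi)$, and let $(f,y)$ and $(f',y')$ be their values and inward normal derivatives on $r_1\sigma_2$. Green's formula gives
$$\mathfrak q(\phi,\phi'):=\int_D\big(\langle\nabla\phi,\nabla\overline{\phi'}\rangle-\mu\phi\overline{\phi'}\big)=(e^{i(\vartheta-\vartheta')}-1)\int y\overline{f'}=(e^{i(\vartheta-\vartheta')}-1)\int f\overline{y'}.$$
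The function $\phi'\circ r_1$ has type $-\vartheta'$ and data $e^{i\vartheta'}(f',-y')$. Since $e^{i(\vartheta+\vartheta')}\ne1$, the same formula for $\phi$ and $\phi'\circ r_1$ gives $\int y\overline{f'}=-\int f\overline{y'}$. Hence $\mathfrak q$ vanishes on the span of all these eigenfunctions. The restriction of this span to $D$ therefore has dimension at most the number of Neumann eigenvalues of $D$ in $[0,\mu]$. Eigenfunctions of distinct types are linearly independent, and by unique continuation they remain so on $D$. This proves the assertion.

\smallskip\noindent{\it Step 4: conclusion.}
The function $N$ is bounded and locally constant outside $Z$. By Step~3, $\mathcal N$ is continuous.

Choose a smooth function $\beta$ with $\beta\circ\gamma=\beta+\iota(\gamma)$ for $\gamma\in\Gamma_1$. Conjugation by $e^{i\vartheta\beta}$ turns our operators into a real-analytic family of Fredholm operators of index $0$ between fixed spaces. So $Z$ is locally the zero set of a real-analytic function. By Step~3 and the Weierstrass preparation theorem, outside finitely many values of $t$, the set $Z$ is locally a finite union of disjoint analytic graphs $\vartheta=\vartheta_j(t)$. Thus $\mathcal N$ is analytic outside a finite set. Being continuous and non-constant, it is strictly monotone on some open interval $U$.

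Let $\Gamma_p:=\iota^{-1}(p\Z)$. The $\Gamma_p$-invariant functions split into the types $2\pi j/p$. Hence the number $N_p(t)$ of $\Gamma_p$-invariant eigenvalues below $\mu$ satisfies $2\pi N_p(t)/p\to\mathcal N(t)$. By Step~3 and since $(0,0)\notin Z$, for every large prime $p$, the number $\mu$ is not a $\Gamma_p$-invariant eigenvalue at $t=0$. By the analytic Fredholm theorem, it is one only for $t$ in a finite set $T_p\subset[0,1]$.

Given $U'\subset U$, choose $t_1<t_2$ in $U'$ outside all the sets $T_p$. For a large prime $p$, we have $N_p(t_1)\ne N_p(t_2)$. So $N_p$ jumps at some $t_*\in T_p\cap(t_1,t_2)$, and we take $\Gamma'=\Gamma_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th5}]
Write $Q:=\Q^{2k}_g$ and $\Psi(\lambda):=\prod_{j=1}^k(\lambda-c_j)$. We normalize $\Q^{2k}_{\tilde g}=Q$. The linearization of \eqref{Law} at $w=0$ is then $L(\Delta_g)$, where $L:=\Psi-\frac{n+2k}{2}Q$. We first show that on $[0,c_1]$,
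\begin{equation}\label{Poly}
|\Psi|\le|\Psi(0)|=\tfrac{n-2k}{2}|Q|\ \text{ if }2k<n,\qquad|\Psi|<\tfrac{n+2k}{2}|Q|\ \text{ if }2k=n.
\end{equation}
Write $\lambda=\frac14(n-1)^2-\nu^2$ with $0\le\nu\le\frac{n-1}{2}$. Then $|\Psi(\lambda)|=|F(\nu)|$, where $F(\nu):=\prod_{i=0}^{2k-1}(\nu+k-\frac12-i)$. Comparing factors, we see that
\begin{itemize}
\item $|F(\nu)|\le|F(\nu+1)|$ for $\nu\ge0$;
\item $|F(k-\frac12-s)|\le F(k-\frac12+s)$ for $0\le s\le\frac12$;
\item $F$ is increasing on $[k-\frac12,\infty)$.
\end{itemize}
Hence $|F(\nu)|\le F(\max(\nu,k))$. If $2k<n$, then $k\le\frac{n-1}{2}$. If $2k=n$, then $F(k)<n!=\frac{n+2k}{2}|Q|$. This proves \eqref{Poly}. Note also that $\Psi$ is positive and increasing on $(c_1,\infty)$.

\smallskip\noindent{\it Case 1: $k$ is odd and $2k<n$.}
Here $\Psi(0)<0$. By \eqref{Poly}, the operator $\Psi(\Delta_g)-\Psi(0)$ is non-negative, and it vanishes on constants. The equation for $u=v^{k-n/2}$ is
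$$\big(\Psi(\Delta_g)-\Psi(0)\big)u+|\Psi(0)|\big(u^{\frac{n+2k}{n-2k}}-u\big)=0.$$
Multiplying by $u-1$ and integrating gives $u=1$.

\smallskip\noindent{\it Case 2: $k$ is odd and $2k=n$.}
With $\Paneitz:=\Psi(\Delta_g)$, the equation is $\Paneitz w+|Q|(e^{nw}-1)=0$. If $\Paneitz\ge0$, multiplying by $w$ and integrating gives $w=0$.

Otherwise, let $\phi$ be an eigenfunction of $\Paneitz$ with negative eigenvalue. By Trudinger's inequality,
$$I(w):=\int_M\Big(\frac12w\Paneitz w+\frac{|Q|}{n}(e^{nw}-1-nw)\Big)dv_g$$
is a $C^2$ functional on $H^k(M)$, and $w\mapsto e^{nw}$ is compact from $H^k$ to $L^2$. By \eqref{Poly}, $L>0$ on $[0,\infty)$, so $I''(0)$ is coercive. Moreover $I(t(\phi-\max\phi))\to-\infty$ as $t\to\infty$.

Let $(w_i)$ be a Palais--Smale sequence. Let $w_i^\pm$ be the components of $w_i$ in the positive and negative spectral subspaces of $\Paneitz$. Testing $I'(w_i)$ with $1$ shows that $e^{nw_i}$ is bounded in $L^1$. Testing with the finitely many negative eigenfunctions then shows that $w_i^-$ is bounded. Testing with $w_i$ and using $s(e^{ns}-1)\ge|s|-1$, we get
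$$\|w_i^+\|_{H^k}^2+\|w_i\|_{L^1}\le C+o(\|w_i\|_{H^k}).$$
Since $\|w\|_{H^k}\le C(\|w^+\|_{H^k}+\|w\|_{L^1})$, the sequence is bounded, and so it has a convergent subsequence. The mountain pass theorem gives a solution $w\ne0$. It is smooth by elliptic regularity, and it is not constant because $0$ is the only constant solution.

Finally, $k\ge3$ here, and $\Psi(c_1-1)<0$ because $c_2=c_1-2$. Lemma~\ref{Lem2} and Selberg's lemma give a closed hyperbolic surface $(\Sigma,h)$ with eigenvalue $(c_1-1)/(n-1)>1/4$. On an Einstein product $\frac{1}{n-1}h\oplus g_X$, the operator $\Paneitz$ then has a negative eigenvalue.

\smallskip\noindent{\it Case 3: $k$ is even.}
Here $Q>0$. By \eqref{Poly}, there is $\lambda_*>c_1$ such that $L<0$ on $[0,\lambda_*)$ and $L>0$ on $(\lambda_*,\infty)$. We apply Lemma~\ref{Lem2} with $\mu:=\lambda_*/(n-1)>1/4$. Let $U'\subset U$ be an open interval, let $\varepsilon'>0$, and let $t_*$ and $\Gamma'$ be given by the lemma.

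For $g=\frac{1}{n-1}h_t\oplus g_X$, consider \eqref{Law} on $\Gamma'$-invariant functions of the plane. As $H^k\subset C^0$ in dimension 2, it is the Euler--Lagrange equation of a functional which is smooth near $0\in H^k$ and depends smoothly on $t$. The Hessian at $0$ is $L((n-1)\Delta_{h_t})$, whose Morse index is the number of eigenvalues below $\mu$. The Lyapunov--Schmidt reduction at $t_*$ gives a smooth family of functions $f_t$ on a finite-dimensional ball, whose critical points correspond to the small solutions. For $t\ne t_*$ close to $t_*$, the origin is a non-degenerate critical point of $f_t$, with different indices on the two sides of $t_*$.

If $0$ is not an isolated critical point of $f_{t_*}$, then there are non-zero solutions tending to $0$ for $t=t_*$. In that case (ii) holds on the quotient by a torsion-free subgroup of finite index in $\Gamma'$.

Otherwise we argue as Chow and Lauterbach~\cite{CL}. A small closed ball $\mathcal B$ is an isolating neighborhood for the gradient flow of $f_{t_*}$. It remains one for $t$ near $t_*$, with the same Conley index~\cite{Con}. If $t\ne t_*$ and $0$ is the only critical point of $f_t$ in $\mathcal B$, then this index is a sphere whose dimension is the Morse index of $0$. This can happen on at most one side of $t_*$. So for all $t$ near $t_*$ on the other side, there is a solution with $0<\|w\|_\infty<\varepsilon'$. For $t$ in a compact subinterval of that side, the linearization is uniformly invertible, so $\|w\|_\infty\le C\|w\|_\infty^2$. We have thus found an open interval $U''\subset U'$ and $\varepsilon''>0$ such that for every $t\in U''$ there is a $\Gamma'$-invariant solution with $\varepsilon''<\|w\|_\infty<\varepsilon'$.

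We start from $(U,\varepsilon)$ and apply this step $m$ times, each time replacing $(U',\varepsilon')$ by $(U'',\varepsilon'')$. We then take $t$ in the last interval. The surface $\Sigma$ is the quotient by a torsion-free subgroup of finite index in the intersection of the $m$ groups $\Gamma'$.
\end{proof}

We turn to dimension 3. For $\lambda\in[2,3]$, let $\Phi_\lambda$ be the solution of
\begin{equation}\label{ODE}
\Phi''+2\coth(2r)\Phi'+\lambda\Phi=0,\qquad\Phi(0)=1,\quad\Phi'(0)=0.
\end{equation}

\begin{lemma}\label{Lem3}
Uniformly in $\lambda\in[2,3]$, we have $|\Phi_\lambda|+|\Phi_\lambda'|\le Ce^{-r}$ and $|\partial_\lambda\Phi_\lambda|\le C(1+r)e^{-r}$. Moreover, $\int_0^R\Phi_{5/2}^2\sinh2r\,dr\ge cR$ for $R\ge1$, and
$$\tau:=\int_0^\infty\Phi_{5/2}^3\sinh2r\,dr>0.$$
\end{lemma}

\begin{proof}
The function $\cosh(2r)(\Phi'^2+\lambda\Phi^2)+2\sinh(2r)\Phi\Phi'$ has derivative $-4\Phi'^2/\sinh2r$. Hence
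\begin{equation}\label{Decay}
\cosh(2r)\big((|\Phi'|-|\Phi|)^2+(\lambda-1)\Phi^2\big)\le\lambda,
\end{equation}
which gives the first bound. The function $\psi:=\sqrt{\sinh2r}\,\Phi$ solves
$$\psi''+(\lambda-1+\sinh^{-2}2r)\psi=0.$$
On $[1,\infty)$, this is an integrable perturbation of a harmonic oscillator. Variation of constants gives the next two bounds.

Now let $\lambda=5/2$. Since $\sinh2r>2r$, Sturm comparison of $\psi$ with $\sqrt r\,J_0(\sqrt{3/2}\,r)$ shows that $\Phi>0$ on $[0,1.9]$. Here $J_0$ is the Bessel function, whose first zero exceeds $2.4$. As $\Phi'^2+\lambda\Phi^2$ is non-increasing, $|\Phi|\le1$. Integrating \eqref{ODE} then gives $\Phi'\ge-\frac54\tanh r$, so $\Phi\ge1-\frac54\ln\cosh r$. With $s=2\ln\cosh r$, we get
$$\int_0^{1.9}\Phi^3\sinh2r\,dr\ge\int_0^{8/5}\Big(1-\frac{5s}{8}\Big)^3(1+s)\,ds=\frac{66}{125}>\frac12.$$
By \eqref{Decay}, $\Phi^2\le5/(3\cosh2r)$. Therefore
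$$\int_{1.9}^\infty|\Phi|^3\sinh2r\,dr\le\frac{(5/3)^{3/2}}{\sqrt{\cosh3.8}}<\frac12,$$
and so $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th6}]
Write the metric of $\Hyp^3$ as $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. For a large integer $q$, let $\alpha:=\pi/q$, and define $R,\ell>0$ by
$$2\cosh R\sin\alpha=1=2\sinh R\sinh\ell.$$
Consider the prism
$$\Pi_q:=\{0\le\theta\le\alpha,\ 0\le z\le\ell,\ \tanh r\cos\theta\le\tanh R\cosh z\}.$$
In the hyperboloid model, with coordinates
$$(\cosh r\cosh z,\ \sinh r\cos\theta,\ \sinh r\sin\theta,\ \cosh r\sinh z),$$
its faces have the outward unit normals
\begin{gather*}
(0,0,-1,0),\quad(0,-\sin\alpha,\cos\alpha,0),\quad(0,0,0,-1),\\
(\sinh\ell,0,0,\cosh\ell),\quad(\sinh R,\cosh R,0,0).
\end{gather*}
The first two faces meet at the angle $\pi/q$. The last face meets the second and the fourth at the angle $\pi/3$. The third and fourth are disjoint, and all other pairs are orthogonal. By Poincar\'e's theorem, $\Pi_q$ is a fundamental domain of a discrete reflection group $\Gamma$. On $\Gamma$-invariant functions, $\Delta$ is the Neumann Laplacian of $\Pi_q$.

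Write $\theta=\alpha\xi$ and $z=\ell\eta$ with $(\xi,\eta)\in[0,1]^2$. Then $\Pi_q=\{0\le r\le\rho_q(\xi,\eta)\}$, where
$$\frac{\cosh^2R}{\cosh^2\rho_q}=\frac{1-\cosh^2R\sin^2\theta-\sinh^2R\sinh^2z}{\cos^2\theta}.$$
In particular $\Pi_q$ is compact. As $q\to\infty$,
\begin{equation}\label{Geo}
\begin{gathered}
R=\ln(q/\pi)+O(q^{-2}),\qquad\ell=\alpha(1+O(q^{-2})),\\
\rho_q=R-\tfrac12\ln\big(1-\tfrac14(\xi^2+\eta^2)\big)+O(q^{-2})\quad\text{in }C^1([0,1]^2).
\end{gathered}
\end{equation}
Thus $R\le\rho_q\le R+\frac{7}{20}$ for large $q$. We use the measure $d\omega:=\sinh2r\,dr\,d\xi\,d\eta$, which is $2/(\alpha\ell)$ times the volume, and we write $\|\cdot\|$ for the norm of $L^2(\Pi_q,\omega)$. The constants $c$ and $C$ do not depend on $q$.

\smallskip\noindent{\it Step 1: every invariant function $\phi\in H^2_{loc}$ satisfies}
\begin{equation}\label{Sup}
|\phi|\le Ce^{-r}(\|\phi\|+\|\Delta\phi\|)\quad\text{in }\Pi_q.
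\end{equation}
Let $x\in\Pi_q$. The interior estimate in $\Hyp^3$ bounds $\phi(x)^2$ by a constant times the integral of $\phi^2+(\Delta\phi)^2$ over the ball $B_1(x)$. The folding map $\Hyp^3\to\Pi_q$ is 1-Lipschitz. Its multiplicity on $B_1(x)$ is therefore at most
$$\#\{\gamma\in\Gamma:d(\gamma x,x)\le2\}\le\Vol(B_5(x))/\Vol(\Pi_q\cap B_3(x)).$$
For $r\le R$, the cross-sections of $\Pi_q$ are flat rectangles with sides
\begin{equation}\label{Sides}
\alpha\sinh r,\ \ell\cosh r\le\big(\tfrac12+o(1)\big)\cosh r/\cosh R.
\end{equation}
Hence $\Pi_q\cap B_3(x)$ contains the slab $\{r_0\le r\le r_0+1\}$ of $\Pi_q$, where $r_0:=\min(r(x),R-1)$. This slab has volume at least $c\alpha\ell e^{2r(x)}$, which gives \eqref{Sup}.

\smallskip\noindent{\it Step 2: a Poincar\'e inequality.}
As in the theory of pseudo-Laplacians~\cite{CdV}, let $\mathcal H$ be the space of functions in $H^1(\Pi_q)$ with zero mean on almost every cross-section with $r\le R$. We claim that for $\zeta\in\mathcal H$ and $q$ large,
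\begin{equation}\label{Poin}
4\|\zeta\|^2\le\|\nabla\zeta\|^2\quad\text{and}\quad\|e^{R-r}\zeta\|\le C\|\nabla\zeta\|.
\end{equation}
By \eqref{Sides} and since $4\pi^2>36$, the derivatives along the cross-sections contribute at least
$$36\int_{\{r\le R\}}\frac{\cosh^2R}{\cosh^2r}\,\zeta^2\,d\omega$$
to $\|\nabla\zeta\|^2$. So the second inequality follows from the first.

Let $Y(r)$ be the continuous function which vanishes for $r\le R-1$, is affine on $[R-1,R]$ and equals $2\cot(2(r-R)+\frac25)-1$ on $[R,R+\frac7{20}]$. Then $0\le Y<4$. The quantity $Y'+Y^2+2Y$ is at most $28$ for $r<R$ and equals $-5$ for $r>R$. We expand $\|\partial_r\zeta-Y\zeta\|^2\ge0$ and integrate by parts. The boundary term at $r=\rho_q$ is non-negative, so
$$\|\partial_r\zeta\|^2\ge-\int_{\Pi_q}\big(Y'+Y^2+2\coth(2r)Y\big)\zeta^2d\omega.$$
Adding the two contributions proves \eqref{Poin}.

\smallskip\noindent{\it Step 3: eigenvalues near $5/2$.}
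Let $\phi$ be an invariant eigenfunction whose eigenvalue $\lambda$ satisfies $|\lambda-\frac52|\le R^{-2}$. For $r\le R$, its mean on the cross-sections is a bounded solution of the equation in \eqref{ODE}, hence equal to $A\Phi_\lambda$ for some constant $A$. So $\zeta:=\phi-A\Phi_\lambda$ lies in $\mathcal H$. Testing the equation of $\phi$ with $\zeta$ and using Lemma~\ref{Lem3}, we get
$$\|\nabla\zeta\|^2-\lambda\|\zeta\|^2=-A\int_{\{r>R\}}(\Phi_\lambda'\partial_r\zeta-\lambda\Phi_\lambda\zeta)\,d\omega\le C|A|(\|\nabla\zeta\|+\|\zeta\|).$$
By \eqref{Poin}, $\|\nabla\zeta\|\le C|A|$. Thus $A\ne0$, and we normalize $A=1$.

By Lemma~\ref{Lem3}, we now have $\|\phi-\Phi_{5/2}\|\le C$, while $cR\le\|\Phi_{5/2}\|^2\le CR$. For large $q$, two such eigenfunctions cannot be orthogonal. Hence the interval $[\frac52-R^{-2},\frac52+R^{-2}]$ contains at most one eigenvalue, counted with multiplicity.

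By \eqref{Sup}, $|\phi|\le C\sqrt R\,e^{-r}$. With \eqref{Poin}, this gives
$$\int_{\Pi_q}|\phi^3-\Phi_\lambda^3|\,d\omega\le CR\,\|e^{-r}\|\,\|e^{-r}\zeta\|\le CR^{3/2}e^{-R}.$$
So $\int\phi^3d\omega=\tau+o(1)$. The normalized eigenfunction $\phi_0:=\phi/\|\phi\|$ therefore satisfies
\begin{equation}\label{Cubic}
\beta:=\int_{\Pi_q}\phi_0^3\,d\omega\ge cR^{-3/2}.
\end{equation}

\smallskip\noindent{\it Step 4: for infinitely many $q$, there is an eigenvalue $\lambda$ with $0<\frac52-\lambda\le C/q$.}
Let $\lambda_j(q)$ be the Neumann eigenvalues of $\Pi_q$. If $\chi$ is a sine arch supported in an interval of length $3$ in $[1,R]$, then $\chi(r)/\sqrt{\sinh2r}$ has Rayleigh quotient at most $1+\pi^2/9<\frac52$. So the number of eigenvalues below $\frac52$ tends to infinity with $q$. For infinitely many $q$, there is thus an index $j$ with $\lambda_j(q)<\frac52\le\lambda_j(q-1)$.

Fix a smooth function $\chi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The map
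$$(r,\xi,\eta)\mapsto\big(r+\chi_0(r-R)(\rho_{q-1}-\rho_q)(\xi,\eta),\ \xi,\ \eta\big)$$
sends $\Pi_q$ onto $\Pi_{q-1}$. By \eqref{Geo}, $\rho_{q-1}-\rho_q=O(1/q)$ in $C^1$, and $\alpha$ and $\ell$ change by factors $1+O(1/q)$. For $r\ge R-1$, the metric is uniformly comparable to $dr^2+d\xi^2+d\eta^2$. The map is therefore $(1+C/q)$-bi-Lipschitz. The min-max principle gives $\lambda_j(q)\ge(1-C/q)\lambda_j(q-1)$, which proves the assertion.

\smallskip\noindent{\it Step 5: solving the equation.}
Let $q$ be large, and let $\lambda$ and $\phi_0$ be as in Steps~3 and~4. For $u=1+y$, equation \eqref{Eq3D} becomes
$$(\Delta+3)(\Delta-\tfrac52)y+G(y)=0,$$
where
$$G(y):=\tfrac{15}{16}\big((1+y)^{-7}-1+7y\big)=\tfrac{105}{4}y^2+O(y^3).$$
We work with invariant functions and the norm $\|y\|_*:=\|(\Delta+3)y\|$. By \eqref{Sup}, $\|y\|_\infty\le C\|y\|_*$. Hence, on a ball of fixed radius,
$$\|G(y)-G(y')\|\le C(\|y\|_*+\|y'\|_*)\|y-y'\|_*.$$
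By Step~3, the inverse of $(\Delta+3)(\Delta-\frac52)$ on $\phi_0^\perp$ has norm at most $R^2$ from $\|\cdot\|$ to $\|\cdot\|_*$. For $0<s\le R^{-4}$, the contraction principle gives $y_s\perp\phi_0$, continuous in $s$, such that $\|y_s\|_*\le CR^2s^2$ and $y=s\phi_0+y_s$ solves the projection of the equation on $\phi_0^\perp$. The remaining equation is $H(s)=0$, where
\begin{align*}
H(s)&:=-(\lambda+3)(\tfrac52-\lambda)+\frac1s\int_{\Pi_q}G(s\phi_0+y_s)\phi_0\,d\omega\\
&\phantom{:}=-(\lambda+3)(\tfrac52-\lambda)+\tfrac{105}{4}\beta s+O(R^2s^2).
\end{align*}
We have $H(s)<0$ for small $s$. By \eqref{Geo}, \eqref{Cubic} and Step~4,
$$H(R^{-4})\ge cR^{-11/2}-CR^{-6}-Ce^{-R}>0.$$
So $H$ vanishes at some $s\in(0,R^{-4})$. The function $u=1+s\phi_0+y_s$ solves \eqref{Eq3D} and is smooth by elliptic regularity. It satisfies $0<\|u-1\|_\infty\le CR^{-4}$, which is less than $\varepsilon$ for large $q$.
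\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPW} J.~H. Andrade, J.~S. Case, P. Piccione and J. Wei, \emph{A general nonuniqueness result for Yamabe-type problems for conformally variational Riemannian invariants}, arXiv:2310.15798.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Harnack inequalities on a manifold with positive or negative Ricci curvature}, Rev. Mat. Iberoamericana \textbf{15} (1999), 143--179.

\bibitem{BPS} R.~G. Bettiol, P. Piccione and Y. Sire, \emph{Nonuniqueness of conformal metrics with constant $Q$-curvature}, Int. Math. Res. Not. (2021), arXiv:1806.01373.

\bibitem{Bra} T.~P. Branson, \emph{Differential operators canonically associated to a conformal structure}, Math. Scand. \textbf{57} (1985), 293--345.

\bibitem{Case} J.~S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. (2024), arXiv:2309.12431.

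\bibitem{CL} S.-N. Chow and R. Lauterbach, \emph{A bifurcation theorem for critical points of variational problems}, Nonlinear Anal. \textbf{12} (1988), 51--61.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier \textbf{33} (1983), 87--113.

\bibitem{Con} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{CS} N.~J. Cornish and D.~N. Spergel, \emph{On the eigenmodes of compact hyperbolic 3-manifolds}, arXiv:math/9906017.

\bibitem{Fri} L. Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. \textbf{229} (2002), 49--55.

\bibitem{Gov} A.~R. Gover, \emph{Laplacian operators and $Q$-curvature on conformally Einstein manifolds}, Math. Ann. \textbf{336} (2006), 311--334.

\bibitem{GJMS} C.~R. Graham, R. Jenne, L.~J. Mason and G.~A.~J. Sparling, \emph{Conformally invariant powers of the Laplacian I: Existence}, J. London Math. Soc. \textbf{46} (1992), 557--565.

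\bibitem{GOR} H.-C. Grunau, M. Ould Ahmedou and W. Reichel, \emph{The Paneitz equation in hyperbolic space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 847--864.

\bibitem{Gur} M.~J. Gursky, \emph{Uniqueness of the functional determinant}, Comm. Math. Phys. \textbf{189} (1997), 655--665.

\bibitem{GurMal} M.~J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 2137--2173.

\bibitem{Jud} C.~M. Judge, \emph{On the existence of Maass cusp forms on hyperbolic surfaces with cone points}, J. Amer. Math. Soc. \textbf{8} (1995), 715--759.

\bibitem{JP} J. Julio-Batalla and J. Petean, \emph{Global bifurcation for Paneitz type equations and constant $Q$-curvature metrics}, arXiv:2312.01226.

\bibitem{LX} J. Li and X. Xu, \emph{Differential Harnack inequalities on Riemannian manifolds I: linear heat equation}, Adv. Math. \textbf{226} (2011), 4456--4491.

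\bibitem{LiWei} M. Li and J. Wei, \emph{A remark on Case--Gursky--V\'etois identity and its applications}, arXiv:2410.09393.

\bibitem{LY1} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{LY2} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem{LinWu} D. Lin and W. Wu, \emph{Rigidity of conformal metrics with constant sixth-order $Q$-curvature}, arXiv:2610.06573.

\bibitem{Oba} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geometry \textbf{6} (1971/72), 247--258.

\bibitem{Vet} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. (2024), arXiv:2210.07444.

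\bibitem{Wu} W. Wu, \emph{A sharp threshold for mixed $Q$-curvature rigidity}, arXiv:2609.10527.

\end{thebibliography}

\end{document}
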